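# The sharp error of local mixture models for marginal inference on the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anaya-Izquierdo and Marriott showed that, for fixed data, replacing mixtures of width $\delta$ by a local mixture model of order $r$ changes the unnormalized marginal posterior of the mean by $O(\delta^{r+1})$. We determine the total variation error of the normalized posterior as a joint function of $\delta$ and the sample size $n$. For smooth priors, including Dirichlet process priors of large enough total mass, it is at most a constant times
$$\min(\delta^{r+1},n^{-1/2})+\sqrt n\,\delta^{2r+3}.$$
This rate is attained for every $n\le\delta^{-(4r+6)}$. Marginal inference therefore remains valid until $n\asymp\delta^{-(4r+6)}$, although the omitted term is already detectable at $n\asymp\delta^{-(2r+2)}$. We also compute the exact limiting error at the threshold.

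## 1. Setting and earlier results

Let $f(x;m)=\exp\{\theta(m)x-\kappa(\theta(m))\}$, $m\in M$, be a regular natural exponential family with respect to a measure $\nu$, parametrized by its mean, with variance function $V$. Write $f^{(k)}=\partial_m^kf$. Then $q_k=f^{(k)}/f$ is a polynomial in $x$ of degree $k$, with leading coefficient $V^{-k}$ and coefficients smooth in $m$.

Fix $r\ge2$ and a nondegenerate compact interval $I\subset M$. Assume that $\operatorname{supp}\nu$ has at least $r+2$ points. (For a binomial with at most $r$ trials, the approximation below is exact.)

Let $\mathcal Q_\delta$ be the set of probability measures $Q$ with mean $\mu\in I$ and support in $[\mu-\delta,\mu+\delta]$. Put
$$\lambda_k=\frac1{k!}\int(m-\mu)^k\,dQ,\qquad \beta(Q)=(\mu,\lambda_2,\dots,\lambda_r),\qquad \eta(Q)=(\mu,\eta_2,\dots,\eta_r),$$
where $\eta_k=\lambda_k/\delta^k$. The mixture and the local mixture [1, 2] are
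$$p_Q(x)=\int f(x;m)\,dQ(m),\qquad g_\beta(x)=f(x;\mu)+\sum_{k=2}^r\lambda_kf^{(k)}(x;\mu).$$
The parameter $\beta$ ranges over $\mathcal B=I\times\prod_{k=2}^r[-\delta^k,\delta^k]$.

Given a prior $\Pi$ on $\mathcal Q_\delta$ and data $x_1,\dots,x_n\in\operatorname{supp}\nu$, define the posteriors
$$P(dQ)\propto\prod_ip_Q(x_i)\,\Pi(dQ),\qquad R(dQ)\propto\prod_i\big(g_{\beta(Q)}(x_i)\big)_+\,\Pi(dQ).$$
Set $R=\Pi$ if its normalizer vanishes. Let $P^\mu,R^\mu$ be the marginal laws of $\mu$. Computing $R^\mu$ is an $r$-dimensional problem, using the prior induced on $\beta$. We study the total variation error
$$\mathcal E=\|P^\mu-R^\mu\|=\sup_A|P^\mu(A)-R^\mu(A)|.$$

**Earlier results.** The main approximation theorem of Anaya-Izquierdo and Marriott [1, Theorem 6], in which $\delta=\varepsilon^{1/2}$, bounds the difference of the unnormalized marginal posteriors by $O(\delta^{r+1})$. It assumes that $g$ is bounded below at the data, and its constant depends on the data and on $n$ in an unspecified way. Maroufy and Marriott [3] give Taylor bounds for a single density.

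Posterior stability theorems, such as Sprungk's [4], require the two log-likelihoods to be close. In weak-signal models, a mismatch at order $r+1$ becomes detectable at $n\asymp\delta^{-(2r+2)}$; see Katsevich and Bandeira [5] and, for exponential families, Balanov, Bendory and Edidin [6]. Comparison of likelihoods thus stops at that sample size.

Bernstein–von Mises theorems are available for semiparametric functionals and mixtures [7, 8] and for fixed misspecified models [9]. Stein's method gives quantitative versions [10, 11]. In particular, [11] combines it with integration by parts along a vector field and smooth cutoffs. We use the same device and claim no novelty for it.

To our knowledge, the joint dependence of $\mathcal E$ on $n$ and $\delta$ has not been determined before. The new results are the rate, the threshold $\delta^{-(4r+6)}$ with its exact profile, and the matching lower bounds.

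## 2. Results

### Exponential tilting

Mixtures are closed under exponential tilting (compare Lindsay [12]). Indeed $e^{tx}p_Q\propto p_{Q^t}$, where $Q^t$ is obtained by reweighting $Q$ by $e^{\kappa(\theta+t)-\kappa(\theta)}$ and shifting $\theta$ to $\theta+t$. Put $DF(Q)=\frac d{dt}F(Q^t)|_{t=0}$. With $Q\varphi=\int\varphi\,dQ$, and with $\sigma_Q^2$ the variance of $p_Q$,
$$D(Q\varphi)=Q[V\varphi'+(m-\mu)\varphi],\qquad D\mu=\sigma_Q^2,\qquad Dp_Q(x)=(x-\mu)p_Q(x).\tag{1}$$

We call $S\in L^1(\Pi)$ a *tilt score* of $\Pi$ if
$$\int DF\,d\Pi=-\int FS\,d\Pi\tag{2}$$
for all $F=\Psi(Q\varphi_1,\dots,Q\varphi_j)$ with $\Psi\in C^1$ and $\varphi_i\in C^\infty(M)$.

### Hypotheses

Let $N=2(r+4)^2$. Let $\tau(Q)$ be the vector of the first $N$ moments of $p_Q$, and $\hat\tau$ the vector of the first $N$ sample moments. Fix a reference point $Q_0\in\mathcal Q_\delta$, whose associated quantities carry an index $0$. Put
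$$d(Q)=|\tau(Q)-\tau(Q_0)|,\qquad y(Q)=1+\sqrt n\,d(Q).$$
For a constant $K\ge1$, consider the following conditions.

- **(H0)** $|\hat\tau-\tau(Q_0)|\le K/\sqrt n$.
- **(H1)** $\int y^{-N-1}d\Pi\le K\,\Pi(y\le2)$.
- **(H2)** $\Pi$ has a tilt score $S$, and $\int|S|\,y^{-N-1}d\Pi\le K\,\Pi(y\le2)$.
- **(H3)** On the cube $\mathcal U$ of half-side $1/K$ centred at $\eta(Q_0)$, the prior law of $\eta$ has a $C^1$ density $\pi$ with $\pi\ge1/K$ and $|\nabla\pi|\le K$.

Condition (H1) is a prior mass ratio condition of the kind used in [13]. Proposition 3 shows that it holds for every prior at most points $Q_0$.

### Statements

Write $(u,v)=\int uv\,f(\cdot;\mu_0)\,d\nu$. Inside this inner product, $q_k$ means $q_k(\cdot;\mu_0)$. Let $q^\perp$ be the component of $q_{r+1}$ orthogonal to the polynomials of degree at most $r$. Define
$$b=\big(2+V''(\mu_0)\big)\,(q^\perp,q^\perp)\,\lambda_2^0\lambda_r^0\lambda_{r+1}^0,\qquad \Delta=\min(\delta^{r+1},n^{-1/2}).$$
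Then $b=O(\delta^{2r+3})$. The first two factors of $b$ are positive, by the support assumption and the identity $2+V''=V^2(q_2,q_2)$. For the family $N(m,1)$, for example, $b=2(r+1)!\,\lambda_2^0\lambda_r^0\lambda^0_{r+1}$.

Let $\Phi$ be the standard normal distribution function.

**Theorem 1.** There are $C,\delta_0>0$, depending only on the family, $r$, $I$ and $K$, such that the following hold for all $\delta\le\delta_0$ and $n\ge1$, under (H0) and (H1).

**(a)** $\mathcal E\le\|P-R\|\le C\sqrt n\,\delta^{r+1}$.

**(b)** Assume (H2). If $n>\delta^{-(2r+2)}$, assume also (H3). Then
$$\left|\,\mathcal E-\Big\{2\Phi\Big(\frac{\sqrt n\,|b|}{2\sigma_0}\Big)-1\Big\}\right|\le C\big(\Delta+\sqrt n\,\delta^{2r+4}\big).\tag{3}$$
In particular, $\mathcal E\le C(\Delta+\sqrt n\,\delta^{2r+3})$.

**(c)** Assume (H2), (H3) and $\delta^{-(2r+2)}<n\le\delta^{-(4r+8)}$. The local mixture likelihood has a unique maximizer $\hat\beta$ in $\mathcal B$, with first coordinate $\hat\mu$. After translation by $\bar x-\hat\mu$, the law $R^\mu$ is within $C(n^{-1/2}+\delta^{r+2})$ of $P^\mu$.

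The theorem is deterministic. Part (a) is what comparison of likelihoods gives. For fixed data it yields the rate of [1] for every prior, since (H0) then holds for all $Q_0$ and (H1) for some $Q_0$ once $K$ is large. The unnormalized statement of [1] follows from (6) below.

Part (b) is the main result. It shows that the rate $\delta^{r+1}$ holds with a constant independent of $n$ for all $n\le\delta^{-(2r+4)}$, and that $\mathcal E\to0$ whenever $n\delta^{4r+6}\to0$. If $|\eta_r^0\eta_{r+1}^0|$ is bounded below, then $\mathcal E\to1$ for $\delta^{-(4r+6)}\ll n\ll\delta^{-(4r+8)}$. For the customary order $r=4$, the threshold is $\delta^{-22}$, while comparison of likelihoods reaches only $\delta^{-10}$.

**Theorem 2 (sharpness).** For every family, $r$ and $I$ as above, there are $K,c,\delta_0>0$ such that the following hold for $\delta\le\delta_0$. Each lower bound holds together with (H0), with probability at least $c$, for an i.i.d. sample from $p_{Q_0}$.

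**(a)** For every $n\le\delta^{-(4r+6)}$, there are $\Pi,Q_0$ satisfying (H1)–(H3) with $\mathcal E\ge c(\Delta+\sqrt n\,\delta^{2r+3})$.

**(b)** For every $n\le\delta^{-(2r+3)}$, there are $Q_0$ and two priors satisfying (H1)–(H3) that induce the same law of $\beta$, but whose exact marginal posteriors are at least $c\Delta$ apart.

**(c)** For every $n\le\delta^{-(2r+2)}$, there are $\Pi,Q_0$ satisfying (H1) and (H3) with $\mathcal E\ge c\sqrt n\,\delta^{r+1}$.

By (b), in that range no method that sees the prior only through the law of $\beta$ has a better worst-case rate than the local mixture model. By (c), hypothesis (H2) cannot be dropped.

To describe examples, fix $\varrho>0$ with $4\varrho\max_IV\le1$. For a probability measure $G$ on $[-\varrho,\varrho]$, let $Q_{s,G}$ be its image under $z\mapsto\kappa'(s+\delta z)$. If $s$ lies in a compact subset of the interior of $\theta(I)$ and $\delta$ is small, then $Q_{s,G}\in\mathcal Q_\delta$.

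**Proposition 3.** The constants below do not depend on $n$, on $K$, or on small $\delta$.

**(i)** For an i.i.d. sample from $p_{Q_0}$, (H0) fails with probability at most $C/K^2$.

**(ii)** For every prior $\Pi$ and $Q_0\sim\Pi$, (H1) fails with probability at most $C/K$. If $\Pi$ has a tilt score, (H2) fails with probability at most $C\|S\|_{L^1(\Pi)}/K$.

**(iii)** Let $\Pi$ be the law of $Q_{s,G}$. Here $s$ has a $C^1$ density $\pi_s$ compactly supported in the interior of $\theta(I)$, and $G$ is an independent Dirichlet process with finite base measure $\alpha$. Then $\Pi$ has a tilt score with $\|S\|_{L^1(\Pi)}\le C$. If $[-\varrho,\varrho]$ splits into $2r+1$ nondegenerate intervals, each of $\alpha$-mass greater than $2$, then (H3) fails with prior probability at most $C/K$. Here $C$ may depend on $\pi_s$ and $\alpha$.

Thus (3) holds with probability at least $1-C/K$, under the joint law of $Q_0$ and the data, for every nonatomic $\alpha$ of total mass greater than $4r+2$.

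## 3. Likelihood estimates

In Sections 3–5 we assume (H0) and (H1). Constants depend only on the family, $r$, $I$ and $K$, and $\delta$ is small. Parts (a) and (b) of Theorem 1 are trivial for $n>\delta^{-(4r+8)}$, so we assume $n\le\delta^{-(4r+8)}$. Write $\mathbb P_n$ for the sample average and $\langle x\rangle=1+|x|$.

**Lemma 4.** The function $\ell(Q)=n\mathbb P_n\log(p_Q/p_0)$ satisfies $-Cy^2\le\ell\le C-cy^2$ on $\mathcal Q_\delta$.

*Proof.* The $N$th derivative of $\log p_Q$ at any $x\in\mathbb R$ is the $N$th cumulant of a variable confined to an interval of length $O(\delta)$. By Taylor's theorem,
$$l:=\log(p_Q/p_0)=u+O(\epsilon|x|^N),\qquad\epsilon=\delta^N\le1/n,$$
for a polynomial $u$ of degree less than $N$.

Let $\underline f$ and $\overline f$ be the infimum and supremum of $f(\cdot;m)$ over a fixed compact neighbourhood of $I$ in $M$. Both are positive and have all moments. Consider polynomials of degree at most $N$, modulo those vanishing on $\operatorname{supp}\nu$. On this finite-dimensional space, the norms of $L^2(\underline f\nu)$ and $L^2(\overline f\nu)$ are equivalent to the quotient coefficient norm $|u|$.

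By Taylor's theorem for the exponential,
$$p_Q-p_0=l\,p_1,\qquad(e^l-1-l)p_0=\tfrac12l^2p_2,\qquad\text{where }\underline f\le p_1,p_2\le\overline f.$$
The first identity gives $d\le C(|u|+\epsilon)$. It also gives
$$c|u|^2-C\epsilon^2\le\int l\,(p_Q-p_0)\,d\nu\le C|u|\,d+C\epsilon,$$
so $|u|^2\le C(d^2+\epsilon)$. The second identity then gives
$$cd^2-C\epsilon\le-\int lp_0\,d\nu\le C(d^2+\epsilon).$$
Finally, (H0) gives $n|\mathbb P_nl-\int lp_0\,d\nu|\le C(\sqrt n\,|u|+1)\le Cy$. These bounds prove the lemma. ∎

For $\beta\in\mathcal B$, define
$$L(\beta)=\mathbb P_n\log g_\beta,\qquad U_k(\beta)=\mathbb P_n\frac{f^{(k)}(\cdot;\mu)}{g_\beta},\qquad\rho_\beta(u)=\mathbb P_nu-\int ug_\beta\,d\nu,$$
and put $|\rho_\beta|=\max_{j\le N}|\rho_\beta(x^j)|$. Note that
$$\partial_\mu L=U_1+\sum_{k=2}^r\lambda_kU_{k+1},\qquad\partial_{\lambda_k}L=U_k.$$

**Lemma 5.** Let $1\le k\le2r+1$. On $\mathcal B$ we have $g_\beta(x_i)\ge f(x_i;\mu)/2$ for all $i$. The derivatives of $L$ up to order three, and of $U_k$ up to order one, are bounded. Moreover,
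$$U_k(\beta)=\rho_\beta\big(q_k(\cdot;\mu)\big)+O(\delta^2|\rho_\beta|+\delta^{2r+2}),\tag{4}$$
$$|U_k(\beta(Q))|+|\nabla L(\beta(Q))|\le C(y/\sqrt n+\delta^{r+1}).\tag{5}$$

*Proof.* Since $N$ is even, (H0) gives $\mathbb P_n\langle x\rangle^N\le C$. Hence $\langle x_i\rangle\le Cn^{1/N}\le C\delta^{-1/2}$.

Write $g_\beta=f\cdot(1+w)$, where $w=\sum_{j=2}^r\lambda_jq_j$. Then $|w(x_i)|\le C\delta\le1/2$. The derivatives in question are therefore sample averages of functions bounded by $C\langle x\rangle^N$ at the data.

Put $u=q_k\sum_{j=0}^r(-w)^j$. This polynomial has degree at most $N$, and $u-q_k$ has coefficients $O(\delta^2)$. Since $k+r(r+1)\le N$, we have $U_k=\mathbb P_nu+O(\delta^{2r+2})$. Also
$$\int ug_\beta\,d\nu=\int q_k\{1-(-w)^{r+1}\}f\,d\nu=O(\delta^{2r+2}).$$
This proves (4).

Taylor's theorem in $m$ gives $\int x^j(p_Q-g_{\beta(Q)})\,d\nu=O(\delta^{r+1})$. Thus $|\rho_{\beta(Q)}|\le C(n^{-1/2}+d+\delta^{r+1})$, and (5) follows. ∎

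For a sufficiently small constant $c$, define the measure $\Gamma(dQ)=e^{-cy^2}\Pi(dQ)/\Pi(y\le2)$. By (H1), $\int y^2d\Gamma\le C$. Under (H2), also $\int y|S|\,d\Gamma\le C$.

**Lemma 6.** We have $P\le C\Gamma$. If $t:=\sqrt n\,\delta^{r+1}\le1$, then also $R\le C\Gamma$ and $|P-R|\le Cty\,\Gamma$, as measures.

*Proof.* The first claim follows from Lemma 4.

If $\delta\langle x\rangle\le1$ and $|m-\mu|\le\delta$, then $|f^{(k)}(x;m)|\le C\langle x\rangle^kf(x;\mu)$. So at the data points, with $g=g_{\beta(Q)}$,
$$\frac{p_Q-g}{g}=\sum_{k=r+1}^{2r+1}\lambda_k\frac{f^{(k)}}g+O\big((\delta\langle x\rangle)^{2r+2}\big)=O\big((\delta\langle x\rangle)^{r+1}\big).$$
Hence $\mathbb P_n\log(p_Q/g)=\sum_{k=r+1}^{2r+1}\lambda_kU_k+O(\delta^{2r+2})$. Put $\tilde\ell=n\mathbb P_n\log(g/p_0)$. For $t\le1$, (5) gives
$$|\ell-\tilde\ell|\le Cty.\tag{6}$$

Thus $\tilde\ell$ also satisfies the bounds of Lemma 4, and $|e^\ell-e^{\tilde\ell}|\le Cty\,e^{-cy^2}$. The two normalizers are at least $c\,\Pi(y\le2)$, and they differ by at most $Ct\,\Pi(y\le2)$. The remaining claims follow. ∎

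Integrating the last bound of the lemma proves Theorem 1(a), which is trivial when $t>1$.

## 4. Tilting and Stein's method

The next identity shows that the local mixture model is closed under infinitesimal tilting, up to a single term of order $\delta^{r+2}$.

Put $\lambda_0=1$ and $\lambda_1=0$. For $1\le l\le r$, let
$$a_l=(l+1)\lambda_{l+1}1_{\{l<r\}}+\sum_{k=l}^r\binom k{l-1}V^{(k+1-l)}(\mu)\,\lambda_k.$$
Define a vector field $v$ on $\mathcal B$ by $v_1=V(\mu)+a_1$ and $v_l=a_l-a_1\lambda_{l-1}$ for $2\le l\le r$.

**Lemma 7.** The variance of $g_\beta$ is $v_1$, and
$$v\cdot\nabla_\beta\, g_\beta=(x-\mu)g_\beta+a_1\lambda_rf^{(r+1)}.\tag{7}$$
Moreover, $D\beta(Q)=v(\beta(Q))+O(\delta^{r+1})$. In the coordinates $\eta$, the field $v$ has bounded $C^1$ norm.

*Proof.* The mean of $g_\beta$ is $\mu$, and its variance is
$$\sum_{k=0}^r\lambda_k\,\partial_m^k[V(m)+(m-\mu)^2]_{m=\mu}=v_1.$$

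Differentiating $(x-\mu)f=Vf^{(1)}$ a total of $k$ times gives
$$(x-\mu)f^{(k)}=kf^{(k-1)}+\sum_{j=0}^k\binom kjV^{(j)}f^{(k+1-j)}.$$
Multiply by $\lambda_k$ and sum to get $(x-\mu)g=V\partial_\mu g+\sum_{l=1}^ra_lf^{(l)}$. Substituting $f^{(1)}=\partial_\mu g-\sum_{k=2}^r\lambda_kf^{(k+1)}$ gives (7).

By (1) and Taylor expansion of $V$, we have $D\mu=QV+2\lambda_2=v_1+O(\delta^{r+1})$. Likewise, for $2\le l\le r$,
$$\begin{aligned}D\lambda_l&=\frac{Q[V(m)(m-\mu)^{l-1}]}{(l-1)!}+(l+1)\lambda_{l+1}-\lambda_{l-1}D\mu\\&=V\lambda_{l-1}+a_l-\lambda_{l-1}v_1+O(\delta^{r+1})=v_l+O(\delta^{r+1}).\end{aligned}$$
Finally, $v_1$ and $v_l/\delta^l$, $l\ge2$, are polynomials in $\delta,\eta_2,\dots,\eta_r$ with coefficients smooth in $\mu$. ∎

Dividing (7) by $g_\beta$ and averaging over the data gives
$$v\cdot\nabla L=\bar x-\mu+B(\beta),\qquad B=a_1\lambda_rU_{r+1}.\tag{8}$$

We use the following standard fact [14, Lemma 2.4]. Let $\phi:\mathbb R\to[0,1]$ be continuous, with mean $\bar\phi$ under $N(0,\sigma_0^2)$. Then the equation
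$$\sigma_0^2h'(z)-zh(z)=\phi(z)-\bar\phi$$
has a $C^1$ solution with $|h|\le\sqrt{\pi/2}/\sigma_0$ and $|h'|\le2/\sigma_0^2$. Here $\sigma_0\ge c$. Total variation is the supremum of differences of expectations over such $\phi$.

Assume (H2), and put $Z=\sqrt n(\mu-\bar x)$. By (1), $DZ=\sqrt n\,\sigma_Q^2$ and $D\ell=-\sqrt n\,Z$. Applying (2) to $h(Z)e^\ell$ gives the exact identity
$$E_P\phi(Z)-\bar\phi=E_PW,\qquad W=(\sigma_0^2-\sigma_Q^2)h'(Z)-n^{-1/2}S\,h(Z).\tag{9}$$
Since $|\sigma_Q^2-\sigma_0^2|\le Cd$, we have $|W|\le Cn^{-1/2}(y+|S|)$. Lemma 6 therefore gives
$$\|P^\mu-N(\bar x,\sigma_0^2/n)\|\le Cn^{-1/2}.\tag{10}$$

### Proof of Theorem 1(b) for $n\le\delta^{-(2r+2)}$

In this range the Gaussian approximation (10) is too coarse. We instead cancel the Stein errors of the two posteriors.

Lemma 7, (8) and (5) give
$$D\tilde\ell=\sqrt n\,(-Z+T),\qquad|T|\le C\delta^{r+1}y.$$
Applying (2) to $h(Z)e^{\tilde\ell}$ gives
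$$E_R\phi(Z)-\bar\phi=E_R[W-Th(Z)],$$
with the same $W$ as in (9). Subtract the two identities and use Lemma 6:
$$|E_P\phi(Z)-E_R\phi(Z)|\le\int|W|\,d|P-R|+CE_R|T|\le C\delta^{r+1}\int y(y+|S|)\,d\Gamma.$$
Hence $\mathcal E\le C\delta^{r+1}=C\Delta$. Since $\sqrt n\,|b|\le C\delta^{r+2}$ in this range, (3) follows. ∎

## 5. Proof of Theorem 1 for $n>\delta^{-(2r+2)}$

Assume (H2) and (H3). Put $\epsilon_n=n^{-1/2}+\delta^{r+2}$, so that $\epsilon_n\le2\delta^{r+1}$.

**Step 1: concentration.** By the support assumption, the Gram matrix of $q_0,\dots,q_{r+1}$ is positive definite, uniformly in $\mu_0\in I$. The first $N$ sample moments are within $O(\delta^2)$ of those of $f(\cdot;\mu_0)$. Hence the Hessian of $L$ at $(\mu_0,0,\dots,0)$ is
$$-\big((q_j,q_k)\big)_{1\le j,k\le r}+O(\delta^2).$$
Third derivatives are bounded, so $L$ is uniformly strongly concave on $\mathcal B_1=\mathcal B\cap\{|\mu-\mu_0|\le c_1\}$, for a small constant $c_1$.

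Throughout $\mathcal B$ we have $L=\theta(\mu)\mu_0-\kappa(\theta(\mu))+O(\delta^2)$. The main term has derivative $(\mu_0-\mu)/V(\mu)$. Thus $L\le L(\beta_0)-c$ outside $\mathcal B_1$, and $L$ has a unique maximizer $\hat\beta$.

By (5) and strong concavity, $|\hat\beta-\beta_0|\le C\delta^{r+1}$. In the coordinates $\beta$, the cube $\mathcal U$ lies in $\mathcal B$ and contains the ball of radius $\delta^r/K$ about $\beta_0$. So $\hat\beta$ is an interior point, $\nabla L(\hat\beta)=0$, and
$$-C|\beta-\hat\beta|^2\le L(\beta)-L(\hat\beta)\le-c|\beta-\hat\beta|^2\qquad\text{on }\mathcal B.$$

By (H3), the prior density of $\beta$ on $\mathcal U$ is within constant factors of its value $\mathsf p\ge1/K$ at $\beta_0$. Therefore $\int e^{n(L-L(\hat\beta))}d\Pi\ge c\,\mathsf p\,n^{-r/2}$.

Let $\mathcal U'$ be the concentric cube of half the side. Outside $\mathcal U'$, the integrand is at most $e^{-cn\delta^{2r}}\le e^{-c/\delta^2}$, which is smaller than any fixed power of $1/n$. Gaussian integration on $\mathcal U'$ now gives
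$$R\big((\mathcal U')^c\big)\le C/n,\qquad E_R|\beta-\hat\beta|\le Cn^{-1/2}.\tag{11}$$

**Step 2: the residual at the maximizer.** Put
$$\zeta=\lambda_{r+1}^0q_{r+1}-\sum_{k=1}^r(\hat\beta-\beta_0)_k\,q_k.$$
Let $u$ be a polynomial of degree at most $N$ with bounded coefficients. Taylor's theorem gives
$$\int u(p_0-g_{\beta_0})\,d\nu=\lambda^0_{r+1}(u,q_{r+1})+O(\delta^{r+2}),$$
$$\int u(g_{\hat\beta}-g_{\beta_0})\,d\nu=\sum_{k=1}^r(\hat\beta-\beta_0)_k(u,q_k)+O(\delta^{r+3}).$$
With (H0), it follows that $\rho_{\hat\beta}(u)=(u,\zeta)+O(\epsilon_n)$. In particular $|\rho_{\hat\beta}|\le C\delta^{r+1}$. By (4),
$$U_k(\hat\beta)=(q_k,\zeta)+O(\epsilon_n),\qquad1\le k\le r+1.$$

The score equations say that $U_2=\dots=U_r=0$ and $U_1=-\hat\lambda_rU_{r+1}=O(\delta^{2r+1})$ at $\hat\beta$. Also $(1,\zeta)=0$. Hence the projection of $\zeta$ onto the polynomials of degree at most $r$ is $O(\epsilon_n)$. That is, $\zeta=\lambda^0_{r+1}q^\perp+O(\epsilon_n)$.

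Since $r\ge2$, this gives $\rho_{\hat\beta}(x)=O(\epsilon_n)$ and $\rho_{\hat\beta}(x^2)=O(\epsilon_n)$. We conclude that
$$v_1(\hat\beta)=\sigma_0^2+O(\epsilon_n),\qquad U_{r+1}(\hat\beta)=\lambda_{r+1}^0(q^\perp,q^\perp)+O(\epsilon_n).\tag{12}$$
At $\hat\beta$ we also have $a_1\lambda_r=(2+V''(\mu_0))\lambda_2^0\lambda_r^0+O(\delta^{r+3})$. Evaluating (8) at $\hat\beta$ yields
$$\hat\mu-\bar x=B(\hat\beta)=b+O(\delta^{r+2}\epsilon_n).\tag{13}$$

On $\mathcal B$ we have $a_1\lambda_r=O(\delta^{r+2})$, $\nabla(a_1\lambda_r)=O(\delta^2)$ and $\nabla U_{r+1}=O(1)$. Since $U_{r+1}(\hat\beta)=O(\delta^{r+1})$,
$$|B(\beta)-B(\hat\beta)|\le C\delta^{r+2}|\beta-\hat\beta|.\tag{14}$$

**Step 3: the marginal posterior.** Let $\chi(\eta)\in[0,1]$ be a smooth cutoff with bounded gradient, equal to $1$ on $\mathcal U'$ and supported in the interior of $\mathcal U$. Put $\hat Z=\sqrt n(\mu-\hat\mu)$. By (8) and (13),
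$$n\,v\cdot\nabla L=-\sqrt n\,\hat Z+n\{B-B(\hat\beta)\}.$$
In the coordinates $\eta$, the divergence of $\chi\pi e^{nL}h(\hat Z)\,v$ integrates to zero. Therefore
$$E_R\Big[\chi\Big\{v_1h'(\hat Z)-\hat Zh(\hat Z)+\sqrt n\,\big(B-B(\hat\beta)\big)h(\hat Z)\Big\}\Big]=-\frac1{\sqrt n}E_R\Big[1_{\mathcal U}\frac{\operatorname{div}(\chi\pi v)}{\pi}\,h(\hat Z)\Big].$$
The right side is $O(n^{-1/2})$, by (H3) and Lemma 7. Using (11), (12), (14) and the Lipschitz continuity of $v_1$, we obtain $|E_R\phi(\hat Z)-\bar\phi|\le C\epsilon_n$. Thus
$$\|R^\mu-N(\hat\mu,\sigma_0^2/n)\|\le C\epsilon_n.\tag{15}$$

Together, (10) and (15) prove part (c). The distance between the two normal laws in (10) and (15) is $2\Phi(\sqrt n\,|\hat\mu-\bar x|/(2\sigma_0))-1$. By (13), the left side of (3) is therefore at most
$$C\epsilon_n(1+\sqrt n\,\delta^{r+2})=C\sqrt n\,\epsilon_n^2\le2C(n^{-1/2}+\sqrt n\,\delta^{2r+4}).$$
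This completes the proof of Theorem 1. ∎

## 6. Proof of Proposition 3

**(i)** This is Chebyshev's inequality.

**(ii)** Partition $\mathbb R^N$ into cubes $A$ of diameter $n^{-1/2}$. If $\tau(Q_0)\in A$, then $\Pi(y\le2)\ge\Pi(\tau\in A)$. Recalling that $y$ depends on $Q_0$, we get for each fixed $Q$
$$\int\frac{y(Q)^{-N-1}}{\Pi(y\le2)}\,\Pi(dQ_0)\le\sum_A\big(1+\sqrt n\operatorname{dist}(\tau(Q),A)\big)^{-N-1}\le C.$$
Integrate against $\Pi(dQ)$ or $|S(Q)|\,\Pi(dQ)$, and apply Markov's inequality.

**(iii)** Write $m(z)=\kappa'(s+\delta z)$. Tilting acts on $(s,G)$ by
$$\dot s=1,\qquad\dot G=(m-\mu)\,G.\tag{16}$$

For a finite Dirichlet vector $w$, the field $\dot w_j=w_j(\psi_j-\sum_iw_i\psi_i)$ is a translation in log-ratio coordinates. The density in those coordinates is proportional to $\prod_jw_j^{\alpha_j}$. Integration by parts therefore gives the score $\sum_j\alpha_j(\psi_j-\sum_iw_i\psi_i)$.

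For each $s$, approximate $m$ and the functions $\varphi_i\circ m$ uniformly by step functions, and pass to the limit in this formula. Adding integration by parts in $s$ gives (2) with
$$S=E\Big[\frac{\pi_s'(s)}{\pi_s(s)}+\int(m-\mu)\,d\alpha\ \Big|\ Q\Big].$$
Hence $\|S\|_{L^1(\Pi)}\le C$.

For (H3), first consider $G=\sum_jw_jG_j$, with fixed probability measures $G_j$ and possibly signed weights summing to one. The functions $\mu$ and $\eta_k$ are smooth in $(s,w,\delta)$ up to $\delta=0$, with derivative bounds on compact sets that are uniform in the $G_j$. At $\delta=0$, with $\bar z=\int z\,dG$,
$$\mu=\kappa'(s),\qquad\eta_k=\frac{\kappa''(s)^k}{k!}\int(z-\bar z)^k\,dG.\tag{17}$$
So at $\delta=0$, the vector $(\mu,\eta_2,\dots,\eta_k,\bar z)$ is a global smooth reparametrization of $s$ and the first $k$ moments of $G$.

Now let $A_0,\dots,A_{2r}$ be the given intervals, in order. Put $w_j=G(A_j)$ and $G_j=G(\cdot\mid A_j)$. The vector $w$ is Dirichlet and independent of the $G_j$ [15, Chapter 4]. Since $\alpha(A_j)>2$, the density of $(s,w)$, extended by zero, is $C^1$ with compact support.

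Condition on the $G_j$ and consider the map
$$\Xi_\delta(s,w)=(\eta,\bar z,w_1,w_3,\dots,w_{2r-1}).$$
The determinant of $(\int z^k\,dG_{2j})_{0\le j,k\le r}$ is an average of Vandermonde determinants at ordered, separated points, so it is at least $c$. By (17), $\Xi_0$ is a global diffeomorphism, with uniform derivative bounds on compact sets for it and its inverse. On a fixed box containing the image of the support, $\Xi_\delta\circ\Xi_0^{-1}$ is $O(\delta)$-close to the identity in $C^2$.

Change variables, integrate out the extra coordinates, and average over the $G_j$. This shows that $\eta$ has a $C^1$ density $\pi$ with bounded support and $|\nabla\pi|\le C$. For $K\ge C$, (H3) can then fail only where $\pi(\eta(Q_0))\le C'/K$. That set has probability $O(1/K)$. ∎

## 7. Proof of Theorem 2

**A base prior.** Fix distinct points $z_0,\dots,z_{r+1}\in[-\varrho,\varrho]$, and consider the measures $Q_{s,G}$ with $G$ supported on them. By (17), the Vandermonde determinant and the inverse function theorem,
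$$\xi=(\mu,\eta_2,\dots,\eta_{r+1},\bar z)$$
is a coordinate system for this family on a fixed small cube $\mathcal C$, with bounds uniform in small $\delta$. Choose $\mathcal C$ so that the weights are positive and $|\eta_2\eta_r\eta_{r+1}|\ge c$ on it. By (16), $D$ is a vector field on $\mathcal C$ with bounded $C^1$ norm.

Under $\Pi$, let the coordinates of $\xi$ be independent. Give each a $C^1$ density that vanishes near the ends of its range and is a positive constant on the middle half. Integration by parts gives a tilt score with $\|S\|_{L^1(\Pi)}\le C$.

By Proposition 3(ii), for a large constant $K_0$ we can choose $Q_0$, depending on $n$ and $\delta$, in the concentric quarter-size cube so that (H1)–(H3) hold with $K_0$.

For a sample from $p_0$, put
$$Y=\sqrt n\Big(\mathbb P_nq_{r+1}(\cdot;\mu_0)-\int q_{r+1}(\cdot;\mu_0)\,p_0\,d\nu\Big).$$
Then $EY^2\ge c$ and $EY^4\le C$. By the Paley–Zygmund inequality, $|Y|\ge2c_2$ with probability at least $2c_2$, for some $c_2>0$ independent of $K_0$. Take $K_0$ large enough that
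$$\Omega=\{|Y|\ge2c_2\}\cap\{\text{(H0) holds with }K_0\}$$
has probability at least $c_2$. We work on $\Omega$.

**Large $n$.** Here $|b|\asymp\delta^{2r+3}$. If $A\delta^{-(2r+3)}\le n\le\delta^{-(4r+6)}$, then $\Delta\le A^{-1}\sqrt n\,\delta^{2r+3}$, and (3) gives
$$\mathcal E\ge(c-C/A-C\delta)\sqrt n\,\delta^{2r+3}.$$
For a large constant $A\ge1$, this proves (a) in this range.

From now on let $n\le A\delta^{-(2r+3)}$. Then
$$\sqrt n\,\delta^{2r+3}\le A\Delta,\qquad\delta^{r+2}\le\sqrt{A\delta}\,\Delta.\tag{18}$$

**The model of order $r+1$.** Our choice of $N$ is large enough for the proofs of Lemmas 5 and 6 to apply with $r+1$ in place of $r$. Mark the corresponding objects by a superscript $+$. In particular $\beta^+=(\beta,\lambda_{r+1})$, and
$$\|P-R^+\|\le C\sqrt n\,\delta^{r+2}\le C\sqrt\delta\,\sqrt n\,\Delta.\tag{19}$$

We have $|\mu-\mu_0|\le d$. For $2\le j\le r+1$, Taylor's theorem gives
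$$\int q_j(\cdot;\mu_0)(p_Q-p_0)\,d\nu=\sum_{k=2}^{r+1}(\lambda_k-\lambda_k^0)(q_j,q_k)+O(d+\delta^{r+2}).$$
The left side is $O(d)$. Inverting the Gram matrix gives $\sqrt n\,|\beta^+-\beta_0^+|\le Cy$. Consequently,
$$-C-Cn|\beta^+-\beta_0^+|^2\le\tilde\ell^+\le C-cn|\beta^+-\beta_0^+|^2.\tag{20}$$
The upper bound uses Lemma 4 and (6). The lower bound uses (5) and (6) at $Q_0$, together with the bounded Hessian of $L^+$.

Put $\mathcal V=n^{-1/2}\prod_{k=2}^{r+1}\min(1,n^{-1/2}\delta^{-k})$. Integrating the exponential of (20) against the product prior gives
$$\int e^{\tilde\ell^+}d\Pi\asymp\mathcal V,\qquad R^+(\mu\le\mu_0)\ge c.$$
By (19), also $P(\mu\le\mu_0)\ge c$.

By (4) and (18), $\sqrt n\,\partial_{\lambda_{r+1}}L^+(\beta_0^+)=Y+O(\sqrt\delta)$. The Hessian is bounded, so for a small constant $\gamma$ we have
$$|\partial_{\lambda_{r+1}}\tilde\ell^+|\ge c_2\sqrt n,\ \text{ with constant sign, on }\ |\beta^+-\beta_0^+|\le2\gamma/\sqrt n.\tag{21}$$

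**A perturbation invisible to the local mixture.** Choose a $C^1$ function $\psi_1:\mathbb R^r\to[0,1]$, supported in $\{|z|\le1,\ z_1>0\}$ and positive at $(\frac12,0,\dots,0)$. Choose an odd $C^1$ function $\psi_2$, supported in $[-1,1]$, with $0\le\psi_2\le\frac12$ on $[0,1]$ and $\psi_2(\frac12)>0$. Put
$$\omega=\psi_1\Big(\frac{\sqrt n(\beta-\beta_0)}\gamma\Big)\,\psi_2\Big(\frac{\lambda_{r+1}-\lambda^0_{r+1}}{\gamma\Delta}\Big),\qquad\Pi_a=(1+a\omega)\Pi\quad(0<a\le1).$$

On the support of $\omega$ we have $|\eta_{r+1}-\eta_{r+1}^0|\le\gamma$. For small $\gamma$, reflection of $\eta_{r+1}$ about $\eta^0_{r+1}$ therefore preserves $\Pi$ there, and it changes the sign of $\omega$. So $\Pi_a$ is a probability measure with the same law of $\beta$ as $\Pi$. In particular, both priors give the same $R^\mu$.

Since $\frac12\le1+a\omega\le\frac32$, the prior $\Pi_a$ satisfies (H1) and (H3) with a fixed larger constant $K$. Its tilt score is $S+aD\omega/(1+a\omega)$, and
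$$|D\omega|\le C(\sqrt n+\delta^{r+1}/\Delta)\le C\sqrt n.$$
So it also satisfies (H2) when $a=n^{-1/2}$.

In the integral $\int\omega e^{\tilde\ell^+}d\Pi$, pair each point with its reflection. By (21), all pairs contribute with the same sign. By (20) and (21), there is a set of prior mass at least $c\mathcal V$ on which $\omega\ge c$ and the two values of $e^{\tilde\ell^+}$ differ by at least $c\sqrt n\,\Delta$. Thus $|E_{R^+}\omega|\ge c\sqrt n\,\Delta$. By (19), $|E_P\omega|\ge c\sqrt n\,\Delta$ as well.

Let $P_a$ be the exact posterior for $\Pi_a$. Since $\omega=0$ on $\{\mu\le\mu_0\}$,
$$P_a(\mu\le\mu_0)=\frac{P(\mu\le\mu_0)}{1+aE_P\omega}.$$
Hence $\|P_a^\mu-P^\mu\|\ge ca\sqrt n\,\Delta$ on $\Omega$. Taking $a=n^{-1/2}$ proves (b).

The two priors share $R^\mu$. By the triangle inequality, one of them has $\mathcal E\ge\frac12ca\sqrt n\,\Delta$ on a subset of $\Omega$ of probability at least $c_2/2$. Taking $a=n^{-1/2}$ and using (18) completes (a). Taking $a=1$ proves (c). ∎

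## References

1. K. Anaya-Izquierdo and P. Marriott. Local mixture models of exponential families. *Bernoulli* 13 (2007), 623–640.
2. P. Marriott. On the local geometry of mixture models. *Biometrika* 89 (2002), 77–93.
3. V. Maroufy and P. Marriott. Mixture models: building a parameter space. arXiv:1510.04514.
4. B. Sprungk. On the local Lipschitz stability of Bayesian inverse problems. arXiv:1906.07120.
5. A. Katsevich and A. S. Bandeira. Likelihood maximization and moment matching in low SNR Gaussian mixture models. *Comm. Pure Appl. Math.* 76 (2023).
6. A. Balanov, T. Bendory and D. Edidin. Sample complexity of weak-signal latent-variable models. arXiv:2610.24770.
7. I. Castillo and J. Rousseau. A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43 (2015).
8. S. Franssen, J. Nguyen and A. van der Vaart. The Bernstein–von Mises theorem for semiparametric mixtures. arXiv:2412.00219.
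9. B. Kleijn and A. van der Vaart. The Bernstein–von Mises theorem under misspecification. *Electron. J. Stat.* 6 (2012), 354–381.
10. A. Fischer, R. E. Gaunt, G. Reinert and Y. Swan. Normal approximation for the posterior in exponential families. arXiv:2209.08806.
11. *Semiparametric Bernstein–von Mises theorems from Stein's method.* arXiv:2609.37939.
12. B. G. Lindsay. Exponential family mixture models (with least-squares estimators). *Ann. Statist.* 14 (1986), 124–137.
13. S. Ghosal, J. K. Ghosh and A. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000), 500–531.
14. L. H. Y. Chen, L. Goldstein and Q.-M. Shao. *Normal Approximation by Stein's Method.* Springer, 2011.
15. S. Ghosal and A. van der Vaart. *Fundamentals of Nonparametric Bayesian Inference.* Cambridge University Press, 2017.
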